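\documentclass[prd,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\bs}{B_s-\bar{B}_s}
\newcommand{\eff}{{\rm eff}}

\begin{document}

\title{Bounds on the general $\bar{t}sW$ vertex from $b\to s$ transitions\\
and a sum rule for top quark decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Flavour bounds on the anomalous $\bar tsW$ couplings usually assume that no other operator cancels their effects. We derive bounds that weaken or remove this assumption. Electroweak symmetry gives an inequality between the rates of $t\to sW$, $t\to qZ$ and $t\to q\gamma$, in which no loop amplitude enters. With all four complex $\bar tsW$ couplings present, it leads to $1.3\times10^{-4}<{\rm Br}(t\to sW)<5\times10^{-3}$, even allowing a hundredfold cancellation in the right-handed $b\to s\gamma$ amplitude. The upper end is nine times below the direct limit. We also bound the right-handed dipole coupling by positivity of the $B\to X_s\ell^+\ell^-$ rate, and show that $\bs$ mixing limits the right-handed vector coupling about thirty times better than collider data.
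\end{abstract}

\maketitle

\section{Introduction}

Most quark couplings of the standard model (SM) have been measured in tree-level processes. The $\bar tsW$ coupling is an exception. The SM predicts ${\rm Br}(t\to sW)\simeq1.6\times10^{-3}$, while the strongest direct limit known to us is \cite{cmsR}
\begin{equation}
{\rm Br}(t\to sW)+{\rm Br}(t\to dW)<0.045 .
\label{direct}
\end{equation}
The high-luminosity LHC may become sensitive to the SM rate \cite{faroughy}, so one would like to know how far new physics can move it.

Operators of dimension six generate the vertex
\begin{equation}
{\cal L}=-\frac{g}{\sqrt2}\sum_{q=d,s,b}\Big[\bar t\gamma^\mu(V_{tq}^\eff P_L+R_qP_R)q\,W^+_\mu
+\frac{1}{2m_t}\bar t\sigma^{\mu\nu}(d^L_qP_L+d^R_qP_R)q\,W^+_{\mu\nu}\Big]+{\rm H.c.},
\end{equation}
where $R_q=V_{tq}^\eff\xi_q$. In the basis of Ref.~\cite{warsaw}, $R_q$ comes from $Q_{Hud}$. The other three couplings have neutral partners, which we give at tree level and at first order in the operator coefficients.

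Let $\epsilon_{1,3}=v^2C_{Hq}^{(1,3)}$, with the quark doublet written as $(V^\dagger u_L,d_L)$ and $V$ unitary. Then $V^\eff=V(1+\epsilon_3)$. The $Z$ couplings acquire the term $-(g/2c_W)(\bar u_L\gamma^\mu X^uu_L-\bar d_L\gamma^\mu X^dd_L)Z_\mu$, with $X^u=V(\epsilon_3-\epsilon_1)V^\dagger$ and $X^d=\epsilon_3+\epsilon_1$. Since $\epsilon_3$ is Hermitian,
\begin{equation}
V^{\eff\dagger}V^\eff=1+V^\dagger X^uV+X^d .
\label{cur}
\end{equation}
We write the neutral dipoles as $-\bar q_{iL}\sigma^{\mu\nu}q_{jR}(h^Z_{ij}Z_{\mu\nu}+h^\gamma_{ij}F_{\mu\nu})/2m_t$. The coefficient of $W^3_{\mu\nu}$ is $c_Wh^Z+s_Wh^\gamma$, and only $Q_{uW}$ and $Q_{dW}$ contribute to it. These operators also give the charged dipoles, so that
\begin{equation}
\frac g2\,d_q^{L*}=\sum_{i=u,c,t}V_{iq}^*(c_Wh^Z_{it}+s_Wh^\gamma_{it}),\qquad
\frac g2\sum_{i=u,c,t}V_{ib}^*d^R_{is}=-(c_Wh^Z_{bs}+s_Wh^\gamma_{bs}).
\label{dip}
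\end{equation}
Here $d^R_{ts}=d^R_s$, and $d^R_{us}$, $d^R_{cs}$ are its light-quark analogues. Such relations among couplings are known \cite{aguila,fox}, and Ref.~\cite{datta} applied them to $t\to sW$ for a particular flavour structure.

Lee and Lee \cite{leelee} kept the two couplings $V_{ts}^\eff$ and $\xi_s$. From $B\to X_s\gamma$ and $\bs$ mixing they found $|\xi_s|<0.027$ and $|V_{ts}^\eff|>0.017$, and they described the mixing as insensitive to $\xi_s$. Alioli {\it et al.} \cite{alioli} later studied $R_s$ in many processes. Their strongest bound comes from $B\to X_s\gamma$, and their collider bound is $|R_s|<0.22$. Loop constraints on the left-handed operators appear in Refs.~\cite{fox,drobnak,kala}. As stressed in Ref.~\cite{gm}, such constraints can be evaded when other operators enter the same amplitude.

Our main result, Eq.~(\ref{main}), is an inequality between top quark partial widths that is free of this problem. Two further results limit $d_s^R$ and $R_s$ even if their effects in $b\to s\gamma$ are cancelled entirely. We also update the two-coupling analysis of Ref.~\cite{leelee}.

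Section II treats $b\to s\gamma$, and Sec.~III treats $B\to X_s\ell^+\ell^-$. The mixing amplitude is calculated in Sec.~IV. Section V derives the sum rule and the range of ${\rm Br}(t\to sW)$, and Sec.~VI concludes.

\section{$B\to X_s\gamma$}

We absorb the CKM factors into the coefficients and write
${\cal H}^{\Delta B=1}=-(4G_F/\sqrt2)\sum_i(c_iO_i+c_i'O_i')$, with the usual operators \cite{buras}. At $\mu=m_t$ the right-handed coupling gives \cite{cho,aebischer}
\begin{align}
c_7'&=V_{tb}^\eff R_s^*\frac{m_t}{m_b}F_R(x),&
F_R&=\frac{-20+31x-5x^2}{12(x-1)^2}+\frac{x(2-3x)}{2(x-1)^3}\ln x,\nonumber\\
c_8'&=V_{tb}^\eff R_s^*\frac{m_t}{m_b}G_R(x),&
G_R&=-\frac{4+x+x^2}{4(x-1)^2}+\frac{3x}{2(x-1)^3}\ln x .
\end{align}
In loops we use the running masses $m_t=162.7$ GeV and $m_b(m_t)=2.74$ GeV. Thus $x=m_t^2/m_W^2=4.10$, $F_R=-0.800$ and $G_R=-0.357$. With $\eta=\alpha_s(m_t)/\alpha_s(m_b)=0.482$, leading-logarithmic running gives
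\begin{equation}
c_7'(m_b)=\eta^{16/23}c_7'+\tfrac83(\eta^{14/23}-\eta^{16/23})c_8'=-30.8\,V_{tb}^\eff R_s^* .
\label{c7p}
\end{equation}

Let $c_L$ be the effective coefficient for left-handed photons, and let $\rho=c_7'/c_L$. In the SM, $|c_L|\simeq0.041\times0.41=0.0168$ for $B\to K^*\gamma$, including the next-to-leading enhancement \cite{bosch}. The measured and predicted inclusive branching ratios are $(3.49\pm0.19)\times10^{-4}$ and $(3.54\pm0.14)\times10^{-4}$ \cite{misiak}. Their ratio is below $1.095$ at 95\% C.L.

At leading order the rate scales as $|c_L|^2(1+|\rho|^2)$. Hence $|c_L|<0.0176$, whatever contributes to it. If $c_L$ has its SM value, the rate also gives $|\rho|<0.31$, or $|R_s|<1.7\times10^{-4}$.

The photon polarization, proposed as a probe of $\xi_s$ in Ref.~\cite{jplee}, does better. In $B^0\to K^{*0}e^+e^-$ at very low $q^2$, the vector ${\bf A}=(A_T^{(2)},A_T^{\rm Im})$ has length $2|\rho|/(1+|\rho|^2)$. LHCb finds ${\bf A}=(0.11\pm0.104,\ 0.02\pm0.103)$ with correlation $0.10$, and quotes the SM value $(0.033\pm0.020,\ 0)$ \cite{lhcb}.

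After subtracting the SM value, the measured vector has length $0.080$, and its largest standard deviation in any direction is $0.110$. The measured length is never less than the projection on the true direction. Therefore $0.080+1.645\times0.110=0.261$ is an upper limit with at least 95\% coverage. It gives $|\rho|<0.133$, and Eq.~(\ref{c7p}) yields
\begin{equation}
|V_{tb}^\eff R_s|<7.6\times10^{-5}.
\label{Rgamma}
\end{equation}
This holds for any phase of $R_s$ and does not assume a standard $c_L$. It does assume that $R_s$ is the only new source of $c_7'$. Higher orders should change it at the 10\% level.

The operator $Q_{dW}$ contributes at tree level. Put $D=\sum_iV_{ib}^*d^R_{is}$. If $Q_{dW}$ acts alone, Eq.~(\ref{dip}) gives $|h^\gamma_{bs}|=e|D|/2$. The tensor current runs by the factor $\eta^{4/23}=0.88$, so
\begin{equation}
|D|=\frac{G_Fm_tm_b\,|c_7'|}{\sqrt2\,\pi^2\,\eta^{4/23}}<2\times10^{-6}.
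\label{Dgamma}
\end{equation}
A suitable coefficient of $Q_{dB}$ removes both Eq.~(\ref{Rgamma}) and Eq.~(\ref{Dgamma}). The next two sections give bounds that it cannot remove.

\section{$B\to X_s\ell^+\ell^-$}

Consider a quark of mass $m$ that decays to a massless quark of fixed chirality through the vertex $f\gamma^\mu+h\,i\sigma^{\mu\nu}q_\nu/m$. With $y=q^2/m^2$, the longitudinal and transverse amplitudes are proportional to $(f-yh)/\sqrt y$ and $\sqrt2(f-h)$ \cite{as}. The rate is governed by the positive Hermitian form
\begin{equation}
Q_y(f,h)=(1-y)^2\Big[\Big(2+\frac1y\Big)|f|^2-6\,{\rm Re}(fh^*)+(2+y)|h|^2\Big].
\label{Q}
\end{equation}
The opposite sign convention for $h$ would change none of our results.

For $m_s=m_\ell=0$, consider the part of the $b\to s\ell^+\ell^-$ amplitude with a right-handed $s$ quark and the lepton current $\bar\ell\gamma_\mu\gamma_5\ell$. After angular integration it does not interfere with the $s_L$ amplitudes, with the vector lepton current, or with scalar operators. Photon exchange, including the charm loop, feeds only the vector current. This part therefore gives a lower bound on the rate. Normalizing $f$ and $h$ to $4G_F/\sqrt2$, we have at parton level
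\begin{equation}
\frac{d\,{\rm Br}}{dy}\ge4N\,y\,Q_y(f,h),\qquad N=\frac{\tau_BG_F^2m_b^5}{192\pi^3}.
\end{equation}
The semileptonic branching ratio, $0.106=0.57\,N|V_{cb}|^2$ with the inclusive $|V_{cb}|=0.042$, fixes $N\simeq105$.

Vector $Z$ couplings and four-fermion operators contribute to $f$, which is independent of $y$ up to terms of order $m_b^2/m_Z^2$. Only the $Z$ dipole contributes to $h$ at tree level. The photon dipole can be no larger than the loop terms that it cancels in $b\to s\gamma$, so we drop it from Eq.~(\ref{dip}). Exchange of a $Z$ with axial lepton coupling $g/4c_W$ then gives
\begin{equation}
|h|=\eta^{4/23}\frac{c_W}{2g}\frac{m_b}{m_t}|h^Z_{bs}|=\eta^{4/23}\frac{m_b}{4m_t}|D| .
\end{equation}

We integrate over $1<q^2<6$ GeV$^2$, which is $0.0434<y<0.2604$ for $m_b=4.8$ GeV. The required integrals are
\begin{equation}
a=\Big[y-y^3+\frac{y^4}2\Big]=0.2017,\quad
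b=\Big[y^2-y^3+\frac{y^5}5\Big]=0.0486,\quad
c=\Big[\frac{3y^2}2-2y^3+\frac{3y^4}4\Big]=0.0672 .
\end{equation}
Completing the square, we find for every complex $f$
\begin{equation}
{\rm Br}_{[1,6]}\ge4N\big(a|f|^2-2c\,{\rm Re}(fh^*)+b|h|^2\big)\ge4N\Big(b-\frac{c^2}a\Big)|h|^2=11.0\,|h|^2 .
\end{equation}
Other operators can thus remove less than half of the dipole's contribution, since $c^2/ab=0.46$.

The measured value $(1.58\pm0.37)\times10^{-6}$ \cite{huber} is below $2.2\times10^{-6}$ at 95\% C.L. With $m_t=172.5$ GeV this gives $|D|<0.073$. We lower the predicted rate by 25\% as an allowance for QCD corrections and acceptance, which gives $|D|<0.085$. The light-quark dipoles enter $D$ multiplied by $V_{cb}$ or $V_{ub}$. If they are below $0.1$, then
\begin{equation}
|d_s^R|<0.09 ,
\label{dR}
\end{equation}
whatever the other dimension-six $b\to s$ operators are. Equation~(\ref{direct}) gives only $|d_s^R|<0.37$.

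\section{$\bs$ mixing}

In this section we keep the couplings $V_{ts}^\eff$ and $\xi_s$, with no tree-level $\bar sbZ$ or $\bar sbh$ vertex. Define
\begin{equation}
\lambda_t=V_{ts}^{\eff*}V_{tb}^\eff,\qquad
\lambda_0=-V_{cs}^{\eff*}V_{cb}^\eff-V_{us}^{\eff*}V_{ub}^\eff,\qquad
\lambda_t=\lambda_0(1+\delta).
\end{equation}
Tree-level decays, with $|V_{cb}|=0.0411\pm0.0012$ \cite{pdg}, give $|\lambda_0|=0.0404\pm0.0012$. We need the operators
\begin{equation}
{\cal O}_1=(\bar s\gamma^\mu P_Lb)^2,\qquad {\cal O}_2=(\bar sP_Lb)^2,\qquad
{\cal O}_3=(\bar s_\alpha P_Lb_\beta)(\bar s_\beta P_Lb_\alpha).
\end{equation}

We evaluate the box in unitary gauge at zero external momenta. A left-handed quark line has the numerator $\gamma^\nu\gamma^\alpha\gamma^\mu P_Lk_\alpha$. A line containing $R_s$ has $m_t\gamma^\nu\gamma^\mu P_L$. The term linear in $R_s$ is odd in $k$, so it first appears at order $m_b/m_t$. Contracting two like lines with the two $W$ numerators $g_{\mu\mu'}-k_\mu k_{\mu'}/m_W^2$ gives, respectively,
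\begin{equation}
k^2\Big(1-\frac{2k^2}{m_W^2}+\frac{k^4}{4m_W^4}\Big)\gamma^\alpha\otimes\gamma_\alpha ,\qquad
m_t^2\Big[\Big(1-\frac{k^2}{2m_W^2}\Big)\gamma^\nu\gamma^\mu\otimes\gamma_\mu\gamma_\nu+\frac{k^4}{m_W^4}\,1\otimes1\Big],
\end{equation}
with $P_L$ understood. A Fierz transformation turns $\gamma^\nu\gamma^\mu\otimes\gamma_\mu\gamma_\nu$ into $-8{\cal O}_3$. Setting $K=-k^2/m_W^2$ and $m_u=m_c=0$, we obtain
\begin{align}
{\cal H}^{\Delta B=2}=\frac{G_F^2m_W^2}{4\pi^2}\int\frac{K\,dK}{(K+1)^2}\Big\{
&K\Big(1+2K+\frac{K^2}4\Big)\Big(\frac{\lambda_t}{K+x}-\frac{\lambda_0}K\Big)^2{\cal O}_1\nonumber\\
&-\frac{\lambda_t^2\xi_s^{*2}\,x}{(K+x)^2}\big[K^2{\cal O}_2-(8+4K){\cal O}_3\big]\Big\}.
\end{align}
We cut the integral off at the new physics scale, $K=\Lambda^2/m_W^2$, and write $L=\ln(\Lambda^2/m_t^2)$. To leading order in each anomalous coupling,
\begin{equation}
{\cal H}^{\Delta B=2}=\frac{G_F^2m_W^2}{4\pi^2}\lambda_0^2\Big\{[S_0+2\delta(S_0-S_1)]{\cal O}_1
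+\xi_s^{*2}x\,[-I_3{\cal O}_2+(8I_1+4I_2){\cal O}_3]\Big\}.
\end{equation}
Here $I_n=\int dK\,K^n(K+1)^{-2}(K+x)^{-2}$. The combination $S_0=x^2(I_0+2I_1+I_2/4)=2.306$ is the Inami-Lim function, which checks the normalization. Partial fractions give
\begin{align}
S_1&=\frac x4\Big[L+\frac{3(2x-1)}{(x-1)^2}\ln x-\frac3{x-1}\Big]=1.025\,(L+2.20),\nonumber\\
I_1&=\frac{(x+1)\ln x-2(x-1)}{(x-1)^3}=0.0334,\qquad
I_2=\frac{x^2-1-2x\ln x}{(x-1)^3}=0.1423,\nonumber\\
I_3&=L+\frac{3x-1}{(x-1)^3}\ln x-\frac{x^2+1}{(x-1)^2}=L-1.32 .
\end{align}

The function $S_3$ of Ref.~\cite{leelee} equals $-4x^2I_1$. The terms $I_2$, $I_3$ and $S_1$ are absent there. The logarithm in $S_1$ is the known mixing into a four-quark operator \cite{drobnak,bobeth}. The one in $I_3$ is mixing into an operator of dimension eight, and Refs.~\cite{silva,liao} study related double insertions. The constants that accompany $L$ depend on the underlying model.

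The coefficient of ${\cal O}_1$ runs to $m_b$ by the factor $\eta^{6/23}=0.827$. The coefficients of $({\cal O}_2,{\cal O}_3)$ run by \cite{bmu}
\begin{equation}
\eta^{3\gamma^T/46}=\begin{pmatrix}1.569&-0.256\\-0.064&0.609\end{pmatrix},\qquad
\gamma=\frac13\begin{pmatrix}-28&4\\16&32\end{pmatrix}.
\end{equation}
Lattice QCD gives $\langle{\cal O}_2\rangle/\langle{\cal O}_1\rangle\simeq-1.0$ and $\langle{\cal O}_3\rangle/\langle{\cal O}_1\rangle\simeq0.20$ \cite{hpqcd}. Therefore
\begin{equation}
\frac{M_{12}^s}{M_{12}^{s,{\rm SM}}}=1+2\kappa_L\delta+\kappa_R\,\xi_s^{*2},\qquad
\kappa_L=0.02-0.444L,\qquad \kappa_R=3.40L-3.80 .
\label{M12}
\end{equation}
We take $\Lambda\ge1$ TeV, so that $L\ge3.63$, $\kappa_L\le-1.59$ and $\kappa_R\ge8.5$. The formula of Ref.~\cite{leelee} corresponds to $\kappa_L=1$ and $|\kappa_R|\simeq0.24$.

Interpreted with the SM formula, $\Delta M_s$ gives $\lambda_M=0.0415\pm0.0009$ for the CKM factor \cite{pdg}. The modulus of Eq.~(\ref{M12}) is thus $\lambda_M^2/|\lambda_0|^2=1.055\pm0.078$. Its phase is below $0.04$ in magnitude, because $\phi_s=-41\pm17$ mrad \cite{phis} agrees with the SM value of $-37$ mrad. The ratio therefore differs from unity by less than $0.22$ at 95\% C.L.

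For $\delta=0$ this gives, for any phase of $\xi_s$,
\begin{equation}
|\xi_s|<0.16,\qquad |R_s|<6.5\times10^{-3}.
\label{Rmix}
\end{equation}
Lowering $L$ by one unit, as a measure of the model dependence, changes the last number to about $8\times10^{-3}$. The bound is about thirty times stronger than the collider bound of Ref.~\cite{alioli}, and it makes no use of a dipole transition.

In the two-coupling model Eq.~(\ref{Rgamma}) also applies, so the $\xi_s^{*2}$ term is negligible. Then $|\lambda_t|\simeq|\lambda_0|+(\lambda_M-|\lambda_0|)/\kappa_L$. The widest range, $0.0397\pm0.0020$, occurs at $\Lambda=1$ TeV. With $V_{tb}^\eff\simeq1$ we obtain at 95\% C.L.
\begin{equation}
0.035<|V_{ts}^\eff|<0.044,\qquad |\xi_s|<2.2\times10^{-3},\qquad
1.2\times10^{-3}<{\rm Br}(t\to sW)<2.0\times10^{-3}.
\label{two}
\end{equation}

\section{Top quark decays}

We now allow all dimension-six operators and use no loop constraint on $V_{ts}^\eff$ or $d_s^L$. The $\bar tbW$ couplings are also free. Choose $V_{tb}^\eff$ real. The $(s,b)$ and $(b,b)$ elements of Eq.~(\ref{cur}) are
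\begin{align}
V_{ts}^{\eff*}V_{tb}^\eff&=\lambda_0(1+X^u_{tt}-X^u_{cc})+X^d_{sb}+\sum_{i=u,c}V_{is}^*X^u_{it},\nonumber\\
(V_{tb}^\eff)^2&=1+X^u_{tt}+X^d_{bb}.
\end{align}
We have dropped terms whose effect on the result is of relative order $|V_{cb}|^2$. We have also dropped terms proportional to $V_{us}V_{ub}$ or $X^u_{uc}$, which total less than $2\times10^{-4}$ for $|X^u_{uu}|<0.1$ and $|X^u_{uc}|<0.005$. The poorly known $X^u_{tt}$ cancels in the ratio of the two lines, leaving
\begin{equation}
V_{ts}^{\eff*}=r\,V_{tb}^\eff+\sum_{i=u,c}V_{is}^*X^u_{it},\qquad
r=\lambda_0(1-X^u_{cc}-X^d_{bb})+X^d_{sb}.
\label{vec}
\end{equation}
The quantity $r$ contains no top quark coupling.

Likewise, we eliminate the $i=t$ term between the $q=s$ and $q=b$ cases of Eq.~(\ref{dip}). To the same order,
\begin{equation}
d_s^{L*}=r\,d_b^{L*}+\frac2g\sum_{i=u,c}V_{is}^*(c_Wh^Z_{it}+s_Wh^\gamma_{it}).
\label{ten}
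\end{equation}
The pairs $(f,h)$ for $t\to q_LW$, $t\to i_LZ$ and $t\to i_L\gamma$ are
\begin{equation}
w_q=\frac g{\sqrt2}(V_{tq}^{\eff*},d_q^{L*}),\qquad
z_i=\Big(\frac{g}{2c_W}X^u_{it},\,h^Z_{it}\Big),\qquad p_i=(0,h^\gamma_{it}).
\end{equation}
Equations~(\ref{vec}) and (\ref{ten}) combine into one sum rule,
\begin{equation}
w_s-r\,w_b=\sqrt2\sum_{i=u,c}V_{is}^*\,(c_Wz_i+s_Wp_i).
\label{sum}
\end{equation}

Each two-body width equals $(m_t/32\pi)Q_y$, with $Q_y$ from Eq.~(\ref{Q}) and $y=m_V^2/m_t^2$. For the photon, $Q_0(0,h)=2|h|^2$. To turn Eq.~(\ref{sum}) into a statement about widths, we need the largest possible ratios of these forms.

For $m_t=172.5$ GeV we have $y_W=0.2171$, $y_Z=0.2795$ and $c_W^2=0.777$. Let $M_y$ be the matrix of the square bracket in Eq.~(\ref{Q}). The maximum of $z^\dagger M_{y_W}z/z^\dagger M_{y_Z}z$ over complex $z$ is the larger root of
\begin{equation}
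\det(M_{y_W}-\mu M_{y_Z})=3.716\,\mu^2-9.427\,\mu+5.648=0,
\end{equation}
which is $\mu_+=1.57$. Hence $2c_W^2Q_{y_W}(z)\le\alpha^2Q_{y_Z}(z)$ and $2s_W^2Q_{y_W}(p)=\beta^2Q_0(p)$, with the best possible constants
\begin{equation}
\alpha^2=2c_W^2\frac{(1-y_W)^2}{(1-y_Z)^2}\,\mu_+=(1.70)^2,\qquad
\beta^2=s_W^2(1-y_W)^2(2+y_W)=(0.55)^2 .
\end{equation}
Since $\sqrt{Q_{y_W}}$ is a norm, the triangle inequality applied to both sides of Eq.~(\ref{sum}) gives
\begin{equation}
\boxed{\ \Big|\sqrt{\Gamma(t\to s_LW)}-|r|\sqrt{\Gamma(t\to b_LW)}\Big|
\le\sum_{i=u,c}|V_{is}|\Big[1.70\sqrt{\Gamma(t\to iZ)}+0.55\sqrt{\Gamma(t\to i\gamma)}\Big].\ }
\label{main}
\end{equation}
Right-handed $u$ and $c$ quarks only increase the right side. The inequality holds for arbitrary phases and arbitrary mixtures of vector and dipole couplings. It is similar in spirit to the isospin bound of Grossman and Nir for kaons \cite{gn}.

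To evaluate $r$ we use three inputs.
\begin{enumerate}
\item Semileptonic decays measure the $W$ couplings, so that $|\lambda_0|=0.0404\pm0.0024$ at two standard deviations.
\item $Z$-pole data give $|X^u_{cc}+X^d_{bb}|<0.03$ \cite{efrati}.
\item We take $|X^d_{sb}|<5\times10^{-4}$. This lets four-fermion operators hide a $Z$ exchange as large as the whole SM amplitude for $B_s\to\mu^+\mu^-$.
\end{enumerate}
Adding all the allowances linearly gives $0.036<|r|<0.045$.

The 95\% C.L. limits on the branching ratios are $1.3\times10^{-4}$ for $cZ$, $6.2\times10^{-5}$ for $uZ$ \cite{atlasZ}, $1.5\times10^{-5}$ for $c\gamma$ and $0.85\times10^{-5}$ for $u\gamma$ \cite{gamma}. We let all four be saturated at once. The $Z$ limits were extracted for dipole couplings, and we apply them to any Lorentz structure. A change in a limit enters only through its square root, and newer results \cite{cmsZ} can be inserted in the same way.

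With ${\rm Br}(t\to b_LW)\simeq1$, the right side of Eq.~(\ref{main}), divided by $\sqrt{\Gamma_t}$, is below $0.0218+0.0025=0.0243$. Therefore
\begin{equation}
1.3\times10^{-4}<{\rm Br}(t\to s_LW)<4.8\times10^{-3}.
\label{BL}
\end{equation}
These inputs do not permit a much narrower range. Pure vector $Z$ couplings give equality in Eq.~(\ref{main}) with $1.47$ in place of $1.70$, and they reach both $2.9\times10^{-4}$ and $4.1\times10^{-3}$.

The $s_R$ final state adds incoherently, so the lower limit also holds for the total rate. For a standard top width, Eq.~(\ref{Q}) and the triangle inequality give
\begin{equation}
\sqrt{{\rm Br}(t\to s_RW)}\le|R_s|+0.58\,|d_s^R| .
\end{equation}
Suppose that $R_s$ and $D$ each exceed the limits (\ref{Rgamma}) and (\ref{Dgamma}) by at most a factor of one hundred. Then $|R_s|<0.008$, and $|d_s^R|<0.005$ including the light-quark dipoles. The $s_R$ branching ratio is below $1.2\times10^{-4}$, so
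\begin{equation}
1.3\times10^{-4}<{\rm Br}(t\to sW)<5\times10^{-3}.
\label{total}
\end{equation}

If the effect of $d_s^R$ in $b\to s\gamma$ is cancelled to arbitrary accuracy, we use Eq.~(\ref{dR}) instead. The upper limit becomes $4.8\times10^{-3}+(0.008+0.052)^2=8.4\times10^{-3}$. The remaining condition, $|R_s|<0.008$, can fail only if two cancellations occur together. One must be finer than 1\% in $b\to s\gamma$, and by Eq.~(\ref{Rmix}) another is needed in $\bs$ mixing.

\section{Concluding Remarks}

Electroweak symmetry ties the rate of $t\to s_LW$ to the neutral flavour-changing decays of the top quark through Eq.~(\ref{main}). This gives a two-sided bound without any loop amplitude. The resulting upper limit on ${\rm Br}(t\to sW)$ is nine times below the direct one, or five times below it if the dipole contribution to $b\to s\gamma$ is cancelled exactly. To our knowledge, this inequality and the bounds (\ref{dR}) and (\ref{Rmix}) are new.

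In the two-coupling model, Eq.~(\ref{two}) improves the bound of Ref.~\cite{leelee} on $\xi_s$ twelvefold and excludes the large deviations in $t\to sW$ found there. That part combines known matching results with recent data. Fits that exclude cancellations remain tighter than our general bounds for individual couplings.

We have not found a bound on $R_s$ that survives every cancellation, apart from the collider one. The sum rule neglects radiative corrections and dimension-eight operators, and its numerical range rests on the inputs listed in Sec.~V. Within these limits, a measured ${\rm Br}(t\to sW)$ above $8.4\times10^{-3}$ would single out the right-handed vector coupling as its source.

\end{document}
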